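\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\lead}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Identification of Average Marginal Effects\\ in Fixed Effects Dynamic Binary Choice Models\\ beyond the Logit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The average marginal effect (AME) of the lagged outcome is point identified in the fixed effects dynamic logit model. Whether other error distributions share this property has been an open question. We answer it for all continuous, strictly increasing distribution functions $F$. The AMEs at dates $3,\dots,T$ are identified for some finite $T$, at almost all slopes and covariate histories, if and only if $F(u)$ is a rational function of $e^{\lambda u}$ for some $\lambda>0$. These distributions are dense. The number of periods required is at most linear in the degree of the rational function, and this order is optimal. Neither $F$ nor the slopes need to be known. In contrast, probit AMEs are unidentified at almost every history for every $T$. Without covariates, only the logistic distribution identifies the AME for more than countably many values of the state dependence parameter.
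\end{abstract}

\section{Introduction}

A fixed effects model leaves unrestricted the joint distribution of the individual effects, the covariates and the initial condition. A short panel of binary outcomes cannot reveal that distribution, so averages over it, such as average marginal effects (AMEs), are usually only partially identified. \citet{AC}, henceforth AC, found an important exception. In the dynamic logit model, three periods point identify the AME of the lagged outcome. Their formula rests on the logistic form of the errors, and they close their paper by asking whether the approach extends to other distributions.

This paper determines the distributions to which it extends. Call the distribution function $F$ of the errors, or \emph{link}, \emph{exponential-rational} if $F(u)=R(e^{\lambda u})$ for a rational function $R$. The logistic is the case of degree one. Proposition \ref{p1} shows that for every such link of degree $d$, a panel of $24d$ periods identifies the AMEs at almost every covariate history, and that no bound of smaller order in $d$ is possible. Proposition \ref{p2}, our main result, proves the converse, with no smoothness assumption on $F$. Proposition \ref{p3} shows that within this class the link and the slopes are themselves identified. Proposition \ref{p4} rules out the probit and other common links at every date. Proposition \ref{p5} shows that variation in the covariates is essential: without it, the result of AC characterizes the logit.

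The closest work after AC is \citet{Dano} and \citet{DGKR}. \citet{Dano} identifies AMEs in logit models with any number of lags. He describes the span of the logit likelihoods by partial fractions and uses the location of poles to find the weights. We also reason with poles, for an arbitrary link. \citet{DGKR} characterize identified sets when the likelihood is rational in the exponential of the fixed effect, and give sufficient conditions for a functional to be point identified. Their examples include logit-type and mixed logit errors with integer exponents, so the observation that such links have a polynomial structure is theirs. That structure makes the identifying equations of AC a finite system, but does not imply that the system has a solution. Indeed, without covariates it typically has none. To our knowledge, neither the existence of a solution for this class nor the necessity of the class has been established before.

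A related literature concerns slope parameters. In the static model with two periods and bounded covariates, \citet{Cham} shows that the logit is the only link that identifies the slopes. \citet{Johnson} and \citet{DDM} obtain moment conditions in longer static panels when the odds are sums of exponentials. The latter authors write these conditions as determinants, a device that we also use. These are instances of functional differencing \citep{Bon}, which has been developed for dynamic logit models by \citet{HW} and \citet{DHW}, among others. For general links, average effects have been bounded \citep{HT,CFHN,PW,BLM} or approximated as $T$ grows \citep{BDPW}. Our results say when sharp bounds reduce to a point at finite $T$.

Section \ref{s2} presents the model and the identification results. Section \ref{s3} presents the non-identification results, and Section \ref{s4} concludes. All proofs are in the Appendix.

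\section{Binary choice models with a general link}\label{s2}

\subsection{Model}

The researcher observes $\by_i=(y_{i1},\dots,y_{iT})\in\{0,1\}^T$ and $\bx_i=(\bx_{i1},\dots,\bx_{iT})$, with $T\ge3$ and
\begin{equation}\label{model}
y_{it}=\mathbf 1\{\alpha_i+\beta y_{i,t-1}+\bx_{it}'\bg-\varepsilon_{it}\ge0\},\qquad t=2,\dots,T .
\end{equation}
As in AC, $T$ counts the initial period. We take $\beta\neq0$, since otherwise the AMEs are zero.

\lead{ASSUMPTION 1.} \textit{(A) (Link) The $\varepsilon_{it}$ are i.i.d.\ with a distribution function $F$ that is continuous and strictly increasing on $\R$. (B) (Strict exogeneity) They are independent of $(\alpha_i,y_{i1},\bx_i)$. (C) (Fixed effects) The distribution of $(\alpha_i,y_{i1})$ given $\bx_i$ is unrestricted.} $\quad\blacksquare$

\medskip
We drop the subscript $i$. Write $v_t=\bx_t'\bg$ and $\bv=(v_2,\dots,v_T)$. ``Almost every'' (a.e.) refers to Lebesgue measure. The probabilities of choosing $1$ at date $t$, after a $0$ and after a $1$, are
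\[
p_t(\alpha)=F(\alpha+v_t),\qquad q_t(\alpha)=F(\alpha+\beta+v_t).
\]

We say that $F$ is \emph{exponential-rational} if $F(u)=R(e^{\lambda u})$ for some $\lambda>0$ and some real rational function $R$. Its \emph{degree} is the smallest possible degree of $R$. Let $\Lambda(u)=e^u/(1+e^u)$.

\lead{EXAMPLE.} A mixture $\sum_{j=1}^d\omega_j\Lambda(\lambda(u-\mu_j))$ is exponential-rational of degree at most $d$. Such mixtures approximate every continuous distribution function uniformly. The link with odds $F/(1-F)=e^u+e^{\kappa u}$, $\kappa>1$, belongs to the family of \citet{DDM}. It is exponential-rational exactly when $\kappa$ is rational. $\quad\blacksquare$

\subsection{Average marginal effects}

The individual effect of $y_{t-1}$ on $y_t$ is $\Delta_t=q_t-p_t$, and its average is
\[
AME_t(\bx)=\mathbb E[\Delta_t(\alpha)\mid\bx].
\]
For the logit, Proposition 3 of AC, applied to periods $t-2,t-1,t$, identifies $AME_t$ for every $t=3,\dots,T$.

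Let $L_\by(\alpha)$ be the probability of $(y_2,\dots,y_T)$ given $(y_1,\bx,\alpha)$. It is a product with one factor from $\{p_t,1-p_t,q_t,1-q_t\}$ for each $t$. Define
\[
V^j=\operatorname{span}\{L_\by: y_1=j\},\qquad j=0,1.
\]
Lemma \ref{l1} is the criterion in Proposition 2 of AC, with the necessity part stated at a given data generating process.

\begin{lemma}\label{l1}
Let Assumption 1 hold with $(F,\beta,\bg)$ known. Fix $\bx$ and a bounded continuous function $\delta(\alpha)$.

(A) If $\delta\in V^0\cap V^1$, say $\delta=\sum_{\by:y_1=j}w_\by L_\by$ for $j=0,1$, then $\mathbb E[\delta\mid\bx]=\sum_\by w_\by\mathbb P(\by\mid\bx)$.

(B) If $\delta\notin V^j$, then $\mathbb E[\delta\mid\bx]$ is not point identified under any data generating process in which $\mathbb P(y_1=j\mid\bx)>0$ and $\alpha$ has full support given $(\bx,y_1=j)$. $\quad\blacksquare$
\end{lemma}

\noindent\textit{Proof of Lemma \ref{l1}.} See Appendix \ref{a1}.

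\medskip
Accordingly, we call the mean of $\delta$ \emph{identified at $\bv$} when $\delta\in V^0\cap V^1$. This treats $(F,\beta,\bg)$ as known, which only strengthens the negative results. Section \ref{s24} removes this premise from the positive ones.

\subsection{Identification of AME: Necessary and sufficient conditions}

\begin{prop}\label{p1}
Consider model \eqref{model} under Assumption 1, with any $\beta\ne0$.

(A) Let $F$ be exponential-rational of degree $d$, and let $T\ge24d$. For a.e.\ $\bv$, the mean of every product $\prod_{t=3}^Tr_t$ with $r_t\in\{1,p_t,q_t\}$ is identified. In particular, $AME_3,\dots,AME_T$ are identified.

(B) Let $F=\Lambda^d$, which has degree $d$, and let $T\le d$. For a.e.\ $\bv$, no $AME_t$ is identified. $\quad\blacksquare$
\end{prop}

\noindent\textit{Proof of Proposition \ref{p1}.} See Appendix \ref{a2}.

\lead{Remark 1.1.} Part (A) covers the average transition probabilities. It also covers the $n$-periods forward AME, whose individual version is $\Delta_t\Delta_{t+1}\cdots\Delta_{t+n-1}$. When $\bv$ has a density, integrating over $\bx$ identifies the corresponding population averages.

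\lead{Remark 1.2.} The weights are computed as in AC, by clearing denominators and matching powers of $e^{\lambda\alpha}$. Part (A) guarantees that this linear system has a solution. Part (B) shows that the linear order in $d$ is optimal. The constant $24$ is not optimized: for $d=1$, three periods suffice.

\begin{prop}\label{p2}
Consider model \eqref{model} under Assumption 1. The following are equivalent.

(i) $F$ is exponential-rational.

(ii) For some $T$, all of $AME_3,\dots,AME_T$ are identified for every $\beta$ and a.e.\ $\bv$.

(iii) For some $T$ and some constants $c_3\neq0,c_4,\dots,c_T$, the sum $\sum_tc_tAME_t$ is identified for a.e.\ $(\beta,\bv)$.

\noindent If $F$ is real analytic, (i) already follows when the sum in (iii) is identified for a single $\beta\ne0$ and a set of $\bv$ of positive measure. $\quad\blacksquare$
\end{prop}

\noindent\textit{Proof of Proposition \ref{p2}.} See Appendix \ref{a3}.

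\lead{Remark 2.1.} Condition (iii) includes $AME_3$ alone and the average of the AMEs over dates $3,\dots,T$. Each of these parameters is therefore identified in some finite panel exactly for the exponential-rational links.

\lead{Remark 2.2.} Moment conditions that are free of the fixed effect do not suffice. \citet{DDM} find such conditions, in the static model, for the odds $e^u+e^{\kappa u}$ with any $\kappa>1$. Proposition \ref{p2} applies to these odds only if $\kappa$ is rational.

\subsection{Identification: Slope parameters and link}\label{s24}

Call two triples $(F,\beta,\bg)$ \emph{equivalent} if they differ by a change of location and scale of the latent index. Equivalent triples describe the same model.

\begin{prop}\label{p3}
Consider model \eqref{model} under Assumption 1, with $\beta\neq0$ and $\bg\ne0$. Suppose that $(\bx_2,\dots,\bx_T)$ has a density, and that $F$ is only known to be exponential-rational of degree at most $d$. If $T\ge68d$, then $(F,\beta,\bg)$ is point identified up to equivalence, and $AME_3(\bx),\dots,AME_T(\bx)$ are point identified almost surely. This holds for every distribution of $(\alpha,y_1)$ given $\bx$. $\quad\blacksquare$
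\end{prop}

\noindent\textit{Proof of Proposition \ref{p3}.} See Appendix \ref{a4}.

\lead{Remark 3.1.} The covariates may have bounded support, and their supports at different dates need not overlap.

\section{Non-identification results}\label{s3}

\subsection{The probit and other common links}

Condition (iii) of Proposition \ref{p2} involves date 3. The next result applies to any single date, including the last.

\begin{prop}\label{p4}
Consider model \eqref{model} under Assumption 1, with $F$ real analytic and $\beta\ne0$. Suppose that some $AME_t$ is identified on a set of $\bv$ of positive measure. Then $F$ extends to a meromorphic function on $\C$, and the translates of $F$ and $F'$ generate a field of finite transcendence degree.

Consequently, for every $T$, every $t\geq 3$ and every $\beta\neq0$, $AME_t$ is unidentified at a.e.\ $\bv$ if $F$ is normal, extreme value of type 1, Student (including Cauchy), or $\Lambda^\kappa$ with non-integer $\kappa>0$. $\quad\blacksquare$
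\end{prop}

\noindent\textit{Proof of Proposition \ref{p4}.} See Appendix \ref{a5}.

\subsection{The model without covariates}

When $\bg=0$ there is a single AME, namely $\mathbb E[F(\alpha+\beta)-F(\alpha)]$.

\begin{prop}\label{p5}
Consider model \eqref{model} under Assumption 1, with $\bg=0$. If the AME is identified for uncountably many $\beta$, with $T$ allowed to depend on $\beta$, then $F(u)=\Lambda(\lambda u+\mu)$ for some $\lambda>0$ and $\mu\in\R$. $\quad\blacksquare$
\end{prop}

\noindent\textit{Proof of Proposition \ref{p5}.} See Appendix \ref{a6}.

\lead{Remark 5.1.} This is the converse of Proposition 1 of AC. A constant covariate history can be absorbed into $\alpha$, so the logit is also the only link that identifies an AME for every $\beta$ and \emph{every} history. Hence ``a.e.\ $\bv$'' cannot be dropped from Proposition \ref{p1}.

\lead{Remark 5.2.} Countably many exceptions do occur. If the odds are $e^u$ times a function of period $\beta_0$, the logit formula of AC remains valid for all $\beta\in\beta_0\mathbb Z$.

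\section{Conclusion}\label{s4}

With continuously varying covariates, point identification of the AMEs in the dynamic binary choice model holds for a dense class of links, the rational functions of an exponential, and for no others. Without covariates it singles out the logit.

Two questions remain. First, for the AME at one date $t\ge4$ taken alone, the sufficient condition of Proposition \ref{p1} and the necessary condition of Proposition \ref{p4} do not coincide, and we have not classified the links in between. Second, we have studied identification only. The weights may be large near exceptional covariate histories, which matters for estimation.

\appendix
\section{Appendix}

Spans may be taken over $\C$, since the real parts of complex weights represent the same real function. Each $V^j$ contains the constants and the likelihood of every initial sub-history, obtained by summing over later outcomes.

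\subsection{Proof of Lemma \ref{l1}}\label{a1}

For (A), integrate over $(\alpha,y_1)$. For (B), let $\mu$ be the distribution of $\alpha$ given $(\bx,y_1=j)$, and let $\rho$ be the residual from the $L^2(\mu)$ projection of $\delta$ on $V^j$. It is bounded, continuous and not identically zero, so $\int\rho^2d\mu>0$. Since $1\in V^j$, the measure $(1+\epsilon\rho)\mu$ is a probability for small $\epsilon$. Replacing $\mu$ by it leaves the probability of every history unchanged and moves $\mathbb E[\delta\mid\bx]$ by $\epsilon\,\mathbb P(y_1=j\mid\bx)\int\rho^2d\mu$. $\quad\blacksquare$

\subsection{Proof of Proposition \ref{p1}}\label{a2}

Take $R$ of minimal degree and rescale the index so that $\lambda=1$. Put $z=e^\alpha$, $a_t=e^{v_t}$ and $b=e^\beta$, so that $p_t=R(a_tz)$ and $q_t=R(ba_tz)$. Write $R=N/D$ in lowest terms, with $D>0$ on $[0,\infty)$, and let $M=D-N$. The odds are $O=N/M=\sum_nO_nz^n$. Let $\Sigma=\{n:O_n\neq0\}$. Then $\gcd\Sigma=1$, for otherwise $R$ would be a function of a power of $z$ and its degree would not be minimal.

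Let $\ord_\xi$ denote the order of vanishing at $\xi\in\C\cup\{\infty\}$, and put $k=\ord_0R$ and $l=\ord_\infty(1-R)$. Both lie between $1$ and $d$. In a likelihood, each outcome $1$ contributes order $k$ at $0$, and each outcome $0$ contributes order $l$ at $\infty$.

For a nonzero finite-dimensional space $U$ of rational functions, let $\nu_\xi(U)$ be the smallest order at $\xi$ of its elements. Call $U$ \emph{complete} if it contains every rational $\varphi$ with $\ord_\xi\varphi\ge\nu_\xi(U)$ for all $\xi$. Equivalently, $\dim U=1-\sum_\xi\nu_\xi(U)$. Equivalently again, $U=\Phi\mathcal P_m$, where $\Phi$ is rational and $\mathcal P_m$ is the space of polynomials of degree at most $m$. The formula $\dim(U+U')=\dim U+\dim U'-\dim(U\cap U')$ gives:
\begin{equation}\label{sum}
\text{if $U$ and $U'$ are complete and $U\cap U'\ne0$, then $U+U'$ is complete.}
\end{equation}

Step 1 produces a complete space from a short window of periods. Step 2 enlarges it to all functions with admissible poles that vanish fast enough at $0$ and $\infty$. Step 3 matches the expansions of the target at those two points.

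\subsubsection{Part A, Step 1: A complete space from a short window}

A \emph{block} is a pair of consecutive periods, with covariate values $(a,a')$. Entering it from state $0$, the outcomes $(0,0)$ and $(1,0)$ have likelihoods
\[
\ell_0=(1-R(az))(1-R(a'z)),\qquad \ell_1=R(az)(1-R(ba'z)).
\]
Both paths end in state $0$, so blocks can be concatenated. Write $h(z)=(1-R(bz))/(1-R(z))=h_1/h_0$ in lowest terms. Since $h(0)=1$ and $h(\infty)=b^{-l}\ne1$, the polynomials $h_0,h_1$ have a common degree between $1$ and $2d-1$. Then
\[
g:=\ell_1/\ell_0=O(az)h(a'z)=A/B,\qquad A=N(az)h_1(a'z),\quad B=M(az)h_0(a'z).
\]
For a.e.\ $(a,a')$, $A$ and $B$ are coprime. The degree $e$ of $A$ satisfies $d+1\le e\le3d-1$, and $\deg B<e$. We have $\ell_0=\kappa B$ and $\ell_1=\kappa A$, where $\kappa$ is rational with $\ord_0\kappa=0$ and $\ord_\infty\kappa=e+l$.

\begin{lemma}\label{l2}
There is a window length of at most $12d-4$ periods with the following property. For a.e.\ covariates, the likelihoods of the paths that enter the window from state $0$ and end in state $0$ span a space containing some $U=\Phi\mathcal P_m$ with
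\[
m\ge3d,\qquad \nu_0(U)\le4dk,\qquad \nu_\infty(U)\le(10d-2)l .
\]
Multiplying all the $a_t$ of the window by $c>0$ replaces $\Phi(z)$ by a multiple of $\Phi(cz)$.
\end{lemma}

\noindent\textit{Proof.} Take $r=2e-2$ consecutive blocks and let $(i_1,\dots,i_r)=(0,\dots,e-2,0,\dots,e-2)$. Attach to block $n$ the following polynomial in an auxiliary variable $w$:
\begin{equation}\label{row}
w^{i_n}\big[\ell_{0n}(z)A_n(w)-\ell_{1n}(z)B_n(w)\big]=\kappa_n(z)\,(w-z)\,w^{i_n}K_n(z,w).
\end{equation}
Here $K(z,w)=[B(z)A(w)-A(z)B(w)]/(w-z)$ is the Bezoutian, of degree $e-1$ in each variable. The coefficients of \eqref{row} form an $r\times(r+1)$ matrix whose $n$th row is linear in $(\ell_{0n},\ell_{1n})$. Every maximal minor is therefore a linear combination of path likelihoods, with weights free of $z$.

By the right side of \eqref{row}, this matrix is the coefficient matrix of the $\kappa_nw^{i_n}K_n$ times the coefficient matrix of the polynomials $w^i(w-z)$, $0\le i<r$. The maximal minors of the latter are $\pm1,\pm z,\dots,\pm z^r$. So our minors span $\Phi\mathcal P_r$, where $\Phi=\Phi_0\prod_n\kappa_n$ and $\Phi_0$ is the determinant of the coefficients of the $w^{i_n}K_n$. Multiplying $(a,a')$ by $c$ replaces $K(z,w)$ by $cK(cz,cw)$, which gives the scaling property.

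We claim that, for a.e.\ covariates,
\begin{equation}\label{orders}
\ord_0\Phi_0\le2dk,\qquad \deg\Phi_0\ge r(e-1)-2dl .
\end{equation}
The coefficients of $\Phi_0$ are polynomials in the $a_t$, so it suffices to verify each inequality at one choice of covariates. Give the first $e-1$ blocks the same generic value $(a,a')$, and the others the value $(ca,ca')$ with $c$ generic. Then $\Phi_0$ is a constant multiple of the Sylvester resultant in $w$ of $K(z,w)$ and $K(cz,cw)$. The leading coefficient of $K(z,\cdot)$ is a multiple of $B(z)$, and $B(0)\ne0$. Hence $\ord_0\Phi_0$ is the order of the product of $K(cz,cw)$ over the roots $w$ of $K(z,\cdot)$.

As $z\to0$, these roots tend to the roots of $A(w)/w$. For generic $c$, those with a nonzero limit contribute order zero. The other $k-1$ are the local solutions $w=\sigma(z)=\zeta z+\cdots$ of $g(w)=g(z)$, where $\zeta^k=1$ and $\zeta\ne1$. Each contributes $\ord_0[g(c\sigma(z))-g(cz)]-1$. The function $O(\zeta z)-O(z)$ is nonzero and has degree at most $2d$, so some $n\in\Sigma$ has $n\le2d$ and $\zeta^n\ne1$. The Taylor coefficient $g_n$ of $g$ is a polynomial in $(a,a')$ that equals $O_na^n$ at $a'=0$, so it is generically nonzero. The coefficient of $z^n$ in $g(c\sigma(z))-g(cz)$ is a polynomial in $c$ with leading term $g_n(\zeta^n-1)c^n$. Thus each contribution is below $2d$, which proves the first inequality.

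For the second, replace $(A,B)$ by $(z^eB(1/z),z^eA(1/z))$. This replaces $\Phi_0$ by $\pm z^{r(e-1)}\Phi_0(1/z)$ and $g$ by $1/g(1/z)$. The same argument applies, with $1/O(1/z)$, $1/h(1/z)$, $(1/a,1/a')$ and $l$ in place of $O$, $h$, $(a,a')$ and $k$.

By \eqref{orders}, $\nu_0(\Phi\mathcal P_r)\le2dk$ and
\[
\nu_\infty(\Phi\mathcal P_r)=r(e+l)-\deg\Phi_0-r\le(r+2d)l .
\]
If $r\ge3d$, take this space. Otherwise take the product of two such spaces from consecutive windows, so that $m=2r\ge4d$. In both cases $m\le6d-2$, the window has $2m$ periods, and $\nu_\infty(U)\le(m+4d)l$. $\quad\blacksquare$

\subsubsection{Part A, Step 2: Functions that vanish in both tails}

Fix $y_1=j$. For $\xi\in\C^*=\C\setminus\{0\}$, let $m_\xi\ge0$ be the largest order of a pole at $\xi$ among the transition probabilities that occur in the $L_\by$ with $y_1=j$. Let $\mathcal H$ be the space of rational functions that are finite at $0$ and $\infty$ and have order at least $-m_\xi$ at every $\xi\in\C^*$. We show that, for a.e.\ $\bv$,
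\begin{equation}\label{core}
V^j\supseteq\{\varphi\in\mathcal H:\ \ord_0\varphi\ge10dk,\ \ \ord_\infty\varphi\ge10dl\}.
\end{equation}

Choose two windows as in Lemma \ref{l2}, with spaces $U_1,U_2$ and factors $\Phi_1,\Phi_2$. Extend each by one period on either side. Since $T\ge24d$, the extended windows $J_1,J_2$ can be placed disjointly in $\{2,\dots,T\}$. Attach to period $t$ the finite set of $\xi\in\C^*$ at which $p_t$ or $q_t$ equals $0$, $1$ or $\infty$. Attach to $J_i$ the points attached to its periods and the zeros and poles of $\Phi_i$ in $\C^*$. Rescaling the covariates of a period, or of $J_i$, dilates its set. So, for a.e.\ $\bv$, different periods have disjoint sets, and the set of $J_1$ is disjoint from that of $J_2$. In particular $V^j\subseteq\mathcal H$.

Let the first window consist of periods $s+1,\dots,s'$. Set $y_s=y_{s'}=0$, and call the outcomes at dates $t\ge2$ outside $[s,s']$ \emph{free}. For each value of the free outcomes, let $L$ be the product of the transition probabilities of the periods outside the window. Then $LU_1\subseteq V^j$. Let $W_1$ be the sum of these complete spaces.

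Changing one free outcome changes at most two factors of $L$, and multiplies $L$ by a rational function of degree at most $3d$. Since $m\ge3d$, the two corresponding spaces intersect nontrivially. Any two values of the free outcomes are joined by single changes, so $W_1$ is complete by \eqref{sum}. Define $W_2$ in the same way. Both contain the product of an element of $U_1$, an element of $U_2$, and the transition probabilities of an all-zero path in the other periods. Hence $W_1+W_2$ is complete.

Suppose that $\xi\in\C^*$ is not attached to $J_1$. Then it is attached to at most one period $t$, and $t\notin J_1$. Every transition probability of that period that is possible under $y_1=j$ occurs in some $L$, and all other factors have order zero at $\xi$. So $\nu_\xi(W_1)=-m_\xi$. The same holds for $W_2$, and therefore $\nu_\xi(W_1+W_2)=-m_\xi$ for every $\xi\in\C^*$. Setting all free outcomes to $0$ gives $\nu_0(W_1)\le4dk$. Setting them all to $1$ gives $\nu_\infty(W_1)\le\nu_\infty(U_1)+l\le10dl$. Completeness now yields \eqref{core}.

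\subsubsection{Part A, Step 3: Matching the tails}

Let $\mathcal A\subseteq\C[[z]]$ be the ring of formal power series whose exponents are sums of elements of $\Sigma$, including the empty sum. It contains every $p_t$ and $q_t$, and its elements with nonzero constant term are units. Since $\gcd\Sigma=1$, it has finite codimension in $\C[[z]]$. Hence $\dim\mathcal A/g^*\mathcal A=k$ for every $g^*\in\mathcal A$ of order $k$, and $g^*\mathcal A$ contains all series of sufficiently high order.

Fix such a $g^*$, and let $S$ be a proper subspace of $\mathcal A/g^*\mathcal A$ containing $1$. We claim that $S+gS\ne S$ for the ratio $g$ of a.e.\ block. The condition $gS\subseteq S$ is polynomial in $(a,a')$, so otherwise it would hold identically. Setting $a'=0$ would give $z^nS\subseteq S$ for all $n\in\Sigma$. Then $S$ would be an ideal containing $1$, a contradiction.

Now set $y_2=0$ and follow it with $k-1+10d$ blocks. This uses fewer than $22d$ periods. Let $S\subseteq\mathcal A$ be the product of the spaces $\operatorname{span}\{1,g\}$ over the first $k-1$ blocks, and let $g^{(1)},\dots,g^{(10d)}$ be the ratios of the other blocks. By the claim and Fubini's theorem, for a.e.\ $\bv$ we have $\mathcal A=S+g^{(n)}\mathcal A$ for every $n$. Iterating,
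\[
\mathcal A=S+g^{(1)}S+\dots+g^{(1)}\cdots g^{(10d-1)}S+g^{(1)}\cdots g^{(10d)}\mathcal A .
\]
Multiply by the likelihood of the all-zero path, a unit of $\mathcal A$. The last term has order at least $10dk$. The other terms become combinations of likelihoods of paths with at least $10d$ zeros. So every element of $\mathcal A$ agrees, modulo $z^{10dk}$, with an element of $V^j$ of order at least $10dl$ at $\infty$.

Let $\delta$ be one of the products in the proposition. It lies in $\mathcal H$ and in $\mathcal A$. So some $\varphi_0\in V^j$ has $\ord_0(\delta-\varphi_0)\ge10dk$ and $\ord_\infty\varphi_0\ge10dl$. Exchanging the labels $0$ and $1$ and replacing $z$ by $1/z$ gives a model of the same form, with $1-R(1/z)$ in place of $R$. So some $\varphi_\infty\in V^j$ has $\ord_\infty(\delta-\varphi_\infty)\ge10dl$ and $\ord_0\varphi_\infty\ge10dk$. By \eqref{core}, $\delta-\varphi_0-\varphi_\infty\in V^j$. Thus $\delta\in V^j$ for $j=0,1$. $\quad\blacksquare$

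\subsubsection{Part B: Lower bound}

Here $R=z^d/(1+z)^d$, whose Taylor coefficients of orders $d,\dots,2d-1$ are all nonzero. Modulo $z^{2d}$, each $L_\by$ with $y_1=0$ equals $0$, some $p_s$, or $1-\sum_sp_s$. So $\Delta_t\in V^0$ implies that, for some constants $\omega_s$,
\[
(ba_t)^n=\sum_{s=2}^T\omega_sa_s^n,\qquad n=d,\dots,2d-1 .
\]
For a.e.\ $\bv$, the $T\le d$ positive numbers $a_2,\dots,a_T,ba_t$ are distinct. This contradicts the nonsingularity of Vandermonde matrices. $\quad\blacksquare$

\subsection{Proof of Proposition \ref{p2}}\label{a3}

Proposition \ref{p1} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. Steps 1 and 2 prove the last sentence of the proposition. Step 3 shows that (iii) forces $F$ to be analytic, which completes (iii)$\Rightarrow$(i).

Put $\delta=\sum_tc_t\Delta_t$. Let $V_t^j$ be the span of the likelihoods of $(y_t,\dots,y_T)$ given $y_{t-1}=j$, with $V_{T+1}^j$ the constants. Then
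\[
V_t^0=p_tV_{t+1}^1+(1-p_t)V_{t+1}^0,\qquad V_t^1=q_tV_{t+1}^1+(1-q_t)V_{t+1}^0 .
\]
If $\delta\in V^0\cap V^1$, expanding periods 2 and 3 gives $g_0,g_1\in S_4:=V_4^0+V_4^1$ such that
\begin{align}
q_3\,[c_3-p_2g_0]&\text{ is a polynomial in } p_2,\ p_3\text{ and }(p_t,q_t)_{t\ge4},\label{i0}\\
p_3\,[c_3-(1-q_2)g_1]&\text{ is a polynomial in } q_2,\ q_3\text{ and }(p_t,q_t)_{t\ge4}.\label{i1}
\end{align}
We use two elementary facts.

(F1) If finitely many functions depend analytically on a parameter in a connected open set, the dimension of their span is maximal outside a null set, which is discrete if the parameter is scalar. This follows by considering the minors of the matrix of their values. If they are dependent for all parameter values, Cramer's rule gives a nontrivial relation whose coefficients are such minors.

(F2) If a function on $\R$ has finite limits at $\pm\infty$, and its shifts by the integer multiples of some $\eta\ne0$ span a finite-dimensional space, then it is constant. Indeed, along each progression $u+\eta\mathbb Z$ it satisfies a linear recurrence. A bounded two-sided solution is a combination of sequences $\mu^n$ with $|\mu|=1$, and it converges only if it is constant.

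\subsubsection{Step 1: An addition theorem}

\begin{lemma}\label{l3}
Let $F$ be analytic, $\beta\ne0$ and $(c_3,\dots,c_T)\ne0$. Suppose that $\delta\in V^0$ for a set of $\bv$ of positive measure. Then $F=f\circ\chi$ on $\R$, where $f$ is a rational function on a connected commutative complex algebraic group $\Gamma$, and $\chi:\C\to\Gamma$ is a holomorphic homomorphism with $\chi(\R)$ Zariski dense.
\end{lemma}

\noindent\textit{Proof.} By (F1), applied with and without $\delta$, we have $\delta\in V^0$ for a.e.\ $\bv$. Let $\mathcal R$ be the $\C$-algebra generated by the translates of $F$. It is an integral domain, and its elements have finite limits at $\pm\infty$. We first prove:

\smallskip
$(*)$ There is a finite-dimensional $S\subseteq\mathcal R$ such that, for a set of $s$ of positive measure, $\psi\,F(\cdot+s)\in S$ for some nonzero $\psi\in S$.

\smallskip
Suppose that $(*)$ fails, and let $\tau$ be the first date with $c_\tau\ne0$. Let $t<\tau$ and suppose that $\delta\in V_t^0$ a.e. Then $p_t(X-Y)=\delta-Y$ with $X\in V_{t+1}^1$ and $Y\in V_{t+1}^0$. Neither $\delta$ nor these two spaces depends on $v_t$, so the failure of $(*)$ forces $X=Y=\delta$ a.e. By induction, $\delta\in V_\tau^0$ a.e. Fixing the later covariates and writing $s=v_\tau$, we obtain a finite-dimensional $S\subseteq\mathcal R$ such that, for a.e.\ $s$,
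\[
F(\alpha+s+\beta)=A_s(\alpha)F(\alpha+s)+B_s(\alpha),\qquad A_s,B_s\in S .
\]
For an integer $n$, compare this identity at $(\alpha+n,s)$ and at $(\alpha,s+n)$. The failure of $(*)$ gives $A_s(\cdot+n)=A_{s+n}$ and $B_s(\cdot+n)=B_{s+n}$ for a.e.\ $s$. By (F2), $A_s$ and $B_s$ are constant. The limits at $\pm\infty$ give $B_s=0$ and $A_s=1$, so $F$ has period $\beta$. This contradiction proves $(*)$.

Let $e_1,\dots,e_m$ be a basis of the space in $(*)$. By (F1), the functions $e_i$ and $e_iF(\cdot+s)$ are linearly dependent for every $s$. So the $e_i$ generate the fraction field of $\mathcal R$. Also by (F1),
\begin{equation}\label{add}
F(\alpha+s)=\frac{\sum_ie_i(\alpha)\varphi_i(s)}{\sum_ie_i(\alpha)\psi_i(s)},\qquad\varphi_i,\psi_i\in\mathcal R,
\end{equation}
with a denominator that is not identically zero.

The field generated by the functions $u\mapsto F(s\pm u)$, $s\in\R$, is thus finitely generated. Let $\xi=(\xi_1,\dots,\xi_n)$ be finitely many of these functions that generate it, and let $X$ be the Zariski closure of $\xi(\R)$, an irreducible variety. By \eqref{add} and its shifts and reflections, there are rational maps with $\xi(u+s)=\mu(\xi(u),\xi(s))$ and $\xi(-u)=\iota(\xi(u))$. By density, $\mu$ is commutative and associative, and $(x,y)\mapsto(x,\mu(x,y))$ has the rational inverse $(x,y)\mapsto(x,\mu(\iota(x),y))$.

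The theorem of \citet{Weil} states that an irreducible variety with an associative rational law $\mu$, for which $(x,y)\mapsto(x,\mu(x,y))$ and $(x,y)\mapsto(\mu(x,y),y)$ are birational, is birational to a connected algebraic group $\Gamma$, with $\mu$ as its group law. Under this map, $\xi$ becomes an additive analytic map $\chi$ into $\Gamma$, defined outside a discrete subset of $\R$. The formula $\chi(u)=\chi(u+s)-\chi(s)$ extends it to $\R$, and the exponential map of $\Gamma$ extends it to $\C$. $\quad\blacksquare$

\subsubsection{Step 2: Reduction to a group of dimension one}

Now let $c_3\ne0$ and $\delta\in V^0\cap V^1$ for a.e.\ $\bv$. By density, \eqref{i0} and \eqref{i1} are identities between rational functions on $\Gamma$, with $p_t(x)=f(x+\chi(v_t))$ and $q_t(x)=p_t(x+\chi(\beta))$. Let $P$ be the union of the irreducible hypersurfaces along which $f$ has a pole.

First, $P+\chi(\beta)\ne P$. Otherwise $\chi(\beta)$ lies in the stabilizer $G$ of $P$, a closed subgroup. The function $f(x+y)$ is regular on $(\Gamma\setminus P)\times G$, so it is a finite sum of products of a function of $x$ and a function of $y$. The shifts of $F$ by multiples of $\beta$ then span a finite-dimensional space, contradicting (F2).

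So some component $P_1$ of $P$ has $P_1-\chi(\beta)\not\subseteq P$. Since $P$ has finitely many components, some $P_2=P_1+n\chi(\beta)\subseteq P$, $n\geq0$, has $P_2+\chi(\beta)\not\subseteq P$. Along $Y=P_1-\chi(\beta+v_3)$, the function $q_3$ has a pole and $p_3$ does not. For a.e.\ $\bv$, no transition probability of another period has a pole along $Y$. Hence \eqref{i0} gives $p_2g_0=c_3$ on $Y$.

Fix $v_3,\dots,v_T$ and vary $v_2$. For $y$ in a Zariski dense subset of $\Gamma$, the restriction of $1/f(\cdot+y)$ to $Y$ lies in the finite-dimensional space $S_4|_Y$. So all sufficiently large determinants $\det[1/f(x_i+y_n)]$ with $x_i\in Y$ vanish identically. By Cramer's rule, $1/f(x+y)$ is a finite sum of products of rational functions of $x\in Y$ and of $y\in\Gamma$. By translation, the same is true on $P_1\times\Gamma$. Applying \eqref{i1} along $P_2-\chi(v_3)$ gives the same conclusion for $1/(1-f(x+y))$.

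Let $o=f/(1-f)$. Since $1/o=1/f-1$ and $o=1/(1-f)-1$, both $o(x+y)$ and its reciprocal are regular on a product of dense open subsets of $P_1$ and $\Gamma$. A nowhere vanishing regular function on a product of two irreducible varieties is a product of functions on the factors \citep{Ros}. So $o(x+\cdot)$ and $o(x'+\cdot)$ are proportional for generic $x,x'\in P_1$. Both equal $-1$ at the origin, because $f$ has a pole along $P_1$. Hence they coincide.

The closed subgroup $H$ of translations that fix $f$ therefore has dimension at least $\dim P_1=\dim\Gamma-1$. So $f$ descends to the one-dimensional group $\Gamma/H$, which is $\C$, $\C^*$ or an elliptic curve. Accordingly $F$ is rational, or equals $R(e^{\lambda u})$ with $\lambda\in\C$, or is elliptic. A rational function cannot have different finite limits at $\pm\infty$. If $F$ is elliptic or $\operatorname{Re}\lambda=0$, then $F(u_n)\to F(0)$ along some $u_n\to\infty$, which is impossible. So we may take $\operatorname{Re}\lambda>0$. Then $F(u)\sim ce^{k\lambda u}$ as $u\to-\infty$, and $F>0$ forces $\lambda$ to be real. Finally, $R$ is real because it is real on the positive axis. This proves (i) for analytic $F$.

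\subsubsection{Step 3: Condition (iii) implies analyticity}

Treat the $p_t,q_t$ as indeterminates. The polynomial $\delta-\sum_{\by:y_1=0}w_\by L_\by$ is nonzero for any weights, because setting all $p_t=0$ reduces it to $\sum_tc_tq_t$ minus a constant. So (iii) and continuity imply:

\smallskip
$(**)$ For every $(\beta,\bv)$, the monomials of degree at most one in each $p_t$ and $q_t$ are linearly dependent functions of $\alpha$.

\lead{(a) $F$ is smooth on a dense open set.} We follow the bootstrapping method of \citet{Jarai}. Evaluating the monomials at points $\alpha_1,\alpha_2,\dots$ and taking a determinant gives a nonzero polynomial $Q$ that vanishes at the values $F(\alpha_i+v_t)$, $F(\alpha_i+v_t+\beta)$. These arguments are pairwise non-proportional linear forms in the parameters $((\alpha_i),\bv,\beta)$.

Given an open interval $I$, consider the nonempty open set of parameters for which all arguments lie in $I$. Replacing $Q$ by one of its derivatives, we may assume that $Q$ vanishes on this set while one of its first partial derivatives does not. Solve for the corresponding variable by the implicit function theorem. Call its argument $u$, and let $s$ parametrize a direction that fixes $u$ and moves all other arguments. On some open rectangle with $u\in I$,
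\begin{equation}\label{reg}
F(u)=\Psi\big(F(u_1),\dots,F(u_n)\big),
\end{equation}
where $\Psi$ is analytic and each $u_i$ is affine in $(u,s)$ with $\partial u_i/\partial s\ne0$. The set $\Omega_0$ of points $u$ that admit such a local representation is therefore open and dense.

A monotone function is differentiable a.e. For $u\in\Omega_0$, choose $s$ so that $F$ is differentiable at every $u_i$. Then \eqref{reg} shows that $F$ is differentiable at $u$. A derivative is continuous on a residual set, so we can next choose $s$ so that every $u_i$ is a continuity point of $F'$ in $\Omega_0$. This shows that $F\in C^1(\Omega_0)$. Suppose that $F\in C^r(\Omega_0)$, and choose $s$ with all $u_i\in\Omega_0$. Locally,
\[
F^{(r)}(u)=C_0(u,s)+\sum_iC_i(u,s)F^{(r)}(u_i),
\]
with continuously differentiable $C_i$. Integrate against a smooth bump function of $s$, and use $u_i$ as the variable of integration in the $i$th term. The result is continuously differentiable in $u$. By induction, $F\in C^\infty(\Omega_0)$.

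\lead{(b) $F$ is analytic on a dense open set.} Work in any interval contained in $\Omega_0$, with $\beta$ small. Let $J(u)$ be the vector of derivatives of $F$ at $u$ from order zero up to a large order. The Wronskian of distinct monomials in differential indeterminates is a nonzero polynomial. So $(**)$ gives a fixed nonzero polynomial that vanishes at $(J(v_t),J(v_t+\beta))_{t=2}^T$. The $v_t$ vary independently. Hence, for each $\beta$, some nonzero polynomial of bounded degree vanishes at $(J(u),J(u+\beta))$ for all $u$.

This is again a linear dependence among monomials. A second Wronskian, with the order of $J$ increased, gives such a polynomial that does not depend on $\beta$. Now $u$ and $u+\beta$ vary independently, so $F$ satisfies a nontrivial algebraic differential equation on a subinterval. Take one of minimal order, and then of minimal degree. On a smaller interval it can be solved for the highest derivative, and $F$ is analytic there. So the open set $\Omega$ on which $F$ is analytic is dense.

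\lead{(c) $\Omega=\R$.} Suppose that $u_0\notin\Omega$. Put $\alpha_0=u_0-\beta-v_3$ and $\alpha_1=u_0-v_3$. Choose $(\beta,v_3,\dots,v_T)$ so that $u_0\pm\beta\in\Omega$, the $p_t,q_t$ with $t\ge4$ are analytic at $\alpha_0$ and $\alpha_1$, and $\delta\in V^0\cap V^1$ for a.e.\ $v_2$. This is possible because the first two conditions hold on a dense open set and the third holds a.e.

Let $\alpha_0+v_2\in\Omega$. By \eqref{i0}, $q_3[c_3-p_2g_0]$ is analytic at $\alpha_0$, while $q_3$ is not. A continuous quotient of analytic functions of one variable is analytic. So, for a.e.\ such $v_2$,
\begin{equation}\label{germ}
p_2g_0=c_3\quad\text{near }\alpha_0 .
\end{equation}
Since $S_4$ is finite-dimensional, one nontrivial linear relation holds among the derivatives at $\alpha_0$ of all its elements. By \eqref{germ}, the derivatives of $1/F$ satisfy this relation at almost every point of $\Omega$, hence at every point. So $1/F$ is an exponential polynomial on each component of $\Omega$. By \eqref{i1} at $\alpha_1$, so is $1/(1-F)$.

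On each component, the odds $F/(1-F)$ and their reciprocal are thus exponential polynomials. An entire function of exponential type without zeros has the form $ce^{\lambda u}$. So $F$ agrees with a logistic distribution function on each component. Continue \eqref{germ} analytically along $\R$, using these logistic functions. Then $g_0$ stays bounded while $p_2\to0$ as $\alpha\to-\infty$, which contradicts $c_3\ne0$. $\quad\blacksquare$

\subsection{Proof of Proposition \ref{p3}}\label{a4}

Use the notation of Appendix \ref{a2} for the true model, whose degree we call $d_0\le d$. Mark with tildes a non-equivalent alternative, normalized in the same way. We allow $\tilde\beta=0$ and $\tilde\bg=0$. For a.e.\ $\bx$, we construct weights on histories whose expectation given $(\alpha,y_1)$ is always positive under the true model and never positive under the alternative. The alternative then cannot generate the data. Equivalent triples yield the same weights in Lemma \ref{l1}, so the statement about AMEs follows from Proposition \ref{p1}.

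For a block with covariate vectors $(x,\bar x)$, write $\tilde g=\tilde A/\tilde B$, where the polynomials are analytic in $(x,\bar x)$ and coprime for a.e.\ $(x,\bar x)$. If $\tilde\bg=0$, simply take lowest terms. Let $\tilde e=\deg\tilde A\le3d-1$. Take $2\tilde e$ consecutive blocks and attach to them the polynomials
\[
w^i\big[\ell_0(z)\tilde A(w)-\ell_1(z)\tilde B(w)\big],\qquad i=0,\dots,\tilde e-1,0,\dots,\tilde e-1 .
\]
The determinant $\Psi(z)$ of their coefficients is a weighted sum of true path likelihoods. The same weights applied to the likelihoods of the alternative give zero, because then all the polynomials have a common root.

\lead{Case 1: for each $z>0$, $\Psi(z)$ is not identically zero in the covariates.} Set $y_2=0$ and follow it with two such windows. By analyticity, for a.e.\ $\bx$ their determinants $\Psi_1,\Psi_2$ have no common positive zero. Write $\Psi_i=Q_i/\prod_tD(a_tz)D(ba_tz)$, with the product over window $i$. Then $Q_i$ is a real polynomial of degree at most $24dd_0$. At least $44d$ periods remain. By \eqref{core}, applied to those periods starting from state $0$, the span of their likelihoods contains
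\[
\eta_i=z^{10d_0k}\,Q_i(z)\Big/\prod_{t\text{ remaining}}D(a_tz).
\]
Let $L_i$ be the likelihood of the all-zero path in window $i$. Then
\[
\mathbb P(y_2=0\mid y_1,\alpha)\,\big[\Psi_1L_2\eta_1+L_1\Psi_2\eta_2\big]
\]
is a weighted sum of likelihoods. It is a positive combination of $Q_1^2$ and $Q_2^2$, so it is positive for all $z>0$. Under the alternative the same weights give zero.

\lead{Case 2: for some $z_0>0$, $\Psi(z_0)=0$ for all covariates.} Give the first $\tilde e$ blocks one covariate value and the remaining blocks another. Then $\Psi(z_0)$ is a resultant. So the polynomials $\ell_0(z_0)\tilde A-\ell_1(z_0)\tilde B$ of any two blocks have a common root, and this root is nonzero. Fix one block. By analyticity, one of its finitely many roots, say $cz_0$, is a root for all blocks. Thus, for a.e.\ $(x,\bar x)$,
\[
\tilde O(cz_0e^{x'\tilde\bg})\,\tilde h(cz_0e^{\bar x'\tilde\bg})=O(z_0e^{x'\bg})\,h(z_0e^{\bar x'\bg}).
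\]
The right side depends on $x$ only through $x'\bg$ and tends to zero as $x'\bg\to-\infty$. So $\tilde\bg=\sigma\bg$ with $\sigma>0$. Letting $\bar x'\bg\to-\infty$ gives $\tilde O(cz_0a^\sigma)=O(z_0a)$ for $a>0$. Hence $\sigma\tilde\Sigma=\Sigma$, and $\sigma=1$ because both sets have greatest common divisor one. It follows that $\tilde O(cz)=O(z)$ and $\tilde h(cz)=h(z)$. Evaluating the latter at $\infty$ gives $\tilde\beta=\beta$. Also $c^n$ is real for all $n\in\Sigma$, so $c$ is real. As the triples are not equivalent, $c<0$.

The likelihoods of the alternative are therefore the true likelihoods evaluated at negative $z$. In particular, $D$ has no negative zero, so $D>0$ on $\R$. Let $n=10d_0k+1$, which is odd. By \eqref{core}, $z^n/\prod_{t\ge3}D(a_tz)$ lies in $V^0\cap V^1$. Its weights have positive expectation under the true model and negative expectation under the alternative. $\quad\blacksquare$

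\subsection{Proof of Proposition \ref{p4}}\label{a5}

Apply Lemma \ref{l3}. The function $f\circ\chi$ is meromorphic on $\C$. All translates of $F$ and $F'$ come from the function field of $\Gamma$, which has finite transcendence degree.

Exponentials $e^{su}$ with rationally independent values of $s$ are algebraically independent. This excludes the normal link, for which $F'(u+s)/F'(u)=e^{-su-s^2/2}$. In the variable $e^{-u}$, it also excludes $F(u)=\exp(-e^{-u})$, and by symmetry $1-\exp(-e^u)$. If a Student distribution function were meromorphic, its density would be single valued, hence rational, with zero residues. Then $F$ would be rational, which is impossible. Finally, $\Lambda^\kappa$ has a branch point at $i\pi$ when $\kappa$ is not an integer. $\quad\blacksquare$

\subsection{Proof of Proposition \ref{p5}}\label{a6}

One value of $T$ works for an uncountable set $\mathcal B$ of values of $\beta$, all of the same sign. Put $p=F(u)$ and $q=F(u+\beta)$. As polynomials in $(p,q)$, the elements of $V^0$ are constant modulo $p$, and those of $V^1$ are constant modulo $1-q$. Taking limits at $\pm\infty$ to evaluate the constants, we find for each $\beta\in\mathcal B$ polynomials $H_0,H_1$ of bounded degree with
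\begin{equation}\label{two}
q=p\,H_0(p,q),\qquad 1-p=(1-q)\,H_1(p,q).
\end{equation}
Among the complex solutions of \eqref{two}, $p=0$ implies $q=0$, and $q=1$ implies $p=1$. By the implicit function theorem, the first equation determines $q$ uniquely and holomorphically from $p$ near $(0,0)$. The second determines $p$ from $q$ near $(1,1)$.

\lead{Step 1: $F$ is analytic on a left half-line.} The maps $\phi_\beta(p)=F(F^{-1}(p)+\beta)$ commute, and for $\beta\in\mathcal B$ they extend holomorphically to $p=0$. Two of them vanish there to the same order, so some $\phi_\eta$ with $\eta\ne0$ is asymptotically linear at $0$. Every $\phi_\beta$ lies between two iterates of $\phi_\eta^{\pm1}$. Hence $\phi_\beta'(0)>0$ for all $\beta\in\mathcal B$.

Choose $\beta_1,\beta_2\in\mathcal B$ with irrational ratio. If $\phi_{\beta_1}'(0)\ne1$, then $\phi_{\beta_1}$ has a linearizing coordinate, unique up to a constant factor; let $Z$ be its logarithm. If $\phi_{\beta_1}'(0)=1$, then on a petal containing an interval $(0,\epsilon)$ there is a conformal coordinate $Z$ with $Z\circ\phi_{\beta_1}=Z+1$, unique up to an additive constant. For these two results see \citet[Theorems 8.2 and 10.9]{Milnor}. In both cases, uniqueness and commutation show that $Z\circ\phi_{\beta_i}-Z$ is constant for $i=1,2$. On a left half-line, the continuous function $Z(F(u))$ thus has constant increments for two incommensurable steps. So it is affine, and $F$ is analytic there.

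\lead{Step 2: $F$ is algebraic in $u$ or in $e^{\lambda u}$ on that half-line.} Let $\varphi(u)=F(u_1+u)$, with $u_1$ sufficiently negative. By \eqref{two} and (F1), the monomials $\varphi(u)^i\varphi(u+s)^n$ of bounded degree are linearly dependent in $u$ for every small $s$. So each small translate of $\varphi$ is algebraic over $\C(\varphi)$. By (F1) again, the coefficients of the dependence can be taken to be polynomials in small translates of $\varphi$ evaluated at $s$. Hence $\varphi(u+s)$ is algebraic over $\C(\varphi(u),\varphi(s))$.

By the theorem of Weierstrass and Phragm\'en \citep[see][]{Vil}, an analytic germ with this property is an algebraic function of $u$, of some $e^{\lambda u}$, or of some Weierstrass function $\wp(u)$. Since $F\to0$ as $u\to-\infty$, the inner function has a finite, connected set of limit points in $\C\cup\{\infty\}$, and hence a limit. This excludes $\wp$ and purely imaginary $\lambda$. In the exponential case, positivity and the leading term of the Puiseux expansion make $\lambda$ real.

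So $F=\rho(z)$ on a left half-line, where $\rho$ is a branch of an algebraic function and $z=u$ or $z=e^{\lambda u}$ with $\lambda>0$. In the second case, rescale $\lambda$ so that $\rho$ is a power series in $z$ whose exponents have greatest common divisor one.

\lead{Step 3: $F$ is logistic on that half-line.} Let $\tau$ be the map $z\mapsto z+\beta$ in the first case and $z\mapsto e^{\lambda\beta}z$ in the second. Its fixed points are $\infty$ in the first case, and $0$ and $\infty$ in the second. Let $E$ be the finite set of other points over which the algebraic function ramifies or takes one of the values $0,1,\infty$. Choose $\beta\in\mathcal B$ with $\tau(E)\cap E=\emptyset$.

We claim that \eqref{two} holds for $(p,q)=(\rho_1(z),\rho_2(\tau z))$, for \emph{every} pair of branches $\rho_1,\rho_2$. Continuation along a loop that goes to a point of $E$, circles it and returns the same way permutes the first branch and fixes the second. Loops at points of $\tau^{-1}(E)$ do the reverse. It suffices to show that the loops of each kind generate a transitive group. In the first case they generate the whole monodromy group. In the second they generate a normal subgroup, and the quotient is generated by a loop around $0$, which fixes $\rho$. This proves the claim.

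Regard $\rho$ and $z$ as meromorphic functions on the compact Riemann surface $X$ of the algebraic function. By the claim and the choice of $\beta$, the values $0$ and $1$ of $\rho$ occur only over fixed points of $\tau$. Over a fixed point where $0$ occurs, all values of $\rho$ lie in $\{0,\infty\}$. Over one where $1$ occurs, they lie in $\{1,\infty\}$. Both $0$ and $1$ occur on $X$, so there are two fixed points and $z=e^{\lambda u}$. All zeros of $\rho$ lie over $z=0$, and all zeros of $\rho-1$ lie over $z=\infty$. By local uniqueness in \eqref{two}, only one branch tends to $0$ as $z\to0$, and only one tends to $1$ as $z\to\infty$.

Let $k$ be the order of the power series $\rho$. For infinitely many $\beta$, the series $\rho(e^{\lambda\beta}z)=\phi_\beta(\rho(z))$ belongs to $\C[[\rho]]$. By Vandermonde's determinant, each exponent that occurs in $\rho$ is then the order of an element of $\C[[\rho]]$, and so is a multiple of $k$. Hence $k=1$.

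Thus $\rho$ has a single simple zero on $X$, and $z$ is a rational function of $\rho$. In the finite $\rho$-plane its only zero is a simple one at $0$, and its only pole is a simple one at $1$. So $z$ is a constant times $\rho/(1-\rho)$. That is, $F(u)=R_0(z):=cz/(1+cz)$ on a left half-line, with $c>0$.

\lead{Step 4: $F$ is logistic on $\R$.} Suppose that the largest half-line on which $F=R_0$ is $(-\infty,u_0]$ with $u_0<\infty$. By continuation, the logistic curve $(R_0(z),R_0(e^{\lambda\beta}z))$ solves \eqref{two}. It passes through $(0,0)$ and $(1,1)$.

Suppose that $\mathcal B\subseteq(0,\infty)$. Just to the right of $u_0$, \eqref{two} holds with $p=R_0(e^{-\lambda\beta}z)$ and $q=F(u)$. So on some interval $(u_0,u_0+\epsilon)$, $F$ is a single branch $\rho^*$ of a nonconstant algebraic function of $z$. For every $\beta\in\mathcal B$, \eqref{two} continues to the Riemann surface of $\rho^*$. Take a point of this surface where $\rho^*=1$, and choose $\beta$ so that $p$ is finite there. Then $(p,q)=(1,1)$ at that point, and local uniqueness gives $\rho^*=R_0$. This contradicts the choice of $u_0$. If $\mathcal B\subseteq(-\infty,0)$, argue in the same way with $p=F(u)$, $q=R_0(e^{\lambda\beta}z)$ and a zero of $\rho^*$. $\quad\blacksquare$

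\end{document}
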